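\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathrm H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\thesubsection}{\arabic{subsection}}

\begin{document}

\title{Lagrangian Klein bottles and the trace of a surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For $n\ge 2$, let $K^n$ denote the $n$-dimensional Klein bottle, that is, the
mapping torus of an orientation reversing isometry of $S^{n-1}$. This note gives
a short proof of the following result of Nemirovski~\cite{N2}.

\begin{mainthm}
A Lagrangian embedding of $K^n$ into the standard symplectic space
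$(\R^{2n},\omega_0)$ exists if and only if $n$ is odd.
\end{mainthm}

Existence is due to Lalonde~\cite{Lal}, and the following example is taken
from~\cite{N,N2}. Consider the map
$$
S^{n-1}\times[0,1]\longrightarrow\CC^n,\qquad (x,t)\longmapsto e^{\pi it}x,
$$
where $S^{n-1}\subset\R^n$ is the unit sphere. It is an immersion with Lagrangian
tangent spaces $e^{\pi it}(x^\perp\oplus i\R x)$, and the only points it identifies
are $(x,1)$ and $(-x,0)$. Thus it embeds the mapping torus of the antipodal map,
which is $K^n$ when $n$ is odd.

Non-existence was proved by Shevchishin~\cite{Sh} for $n=2$ (see
also~\cite{N1}) and by Nemirovski~\cite{N2} for all even~$n$. Developing ideas of
Luttinger~\cite{Lu} and Eliashberg--Polterovich~\cite{EP}, Nemirovski performs a
symplectic surgery along the Klein bottle and shows that the outcome violates the
Eliashberg--Floer--McDuff theorem. Most of the work goes into finding a linking
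number mod~$2$. This takes immersed membranes, the indices of Rokhlin and Viro, and
an extension of Domrin's formula for the locus of complex tangencies.

We keep the surgery and the rigidity theorem but do without that computation,
by looking at the {\it trace\/} of the surgery. The trace is a cobordism whose
$n$-th homology group is $\Z/2$, and its $n$-th Stiefel--Whitney class vanishes
because it comes from a Chern class. If $n$ is even, a calculation in a lattice of
rank two shows that the two ends of this cobordism cannot both be spheres.
The topology involved is textbook Morse theory and characteristic classes, and
$n=2$ needs no separate treatment.

\subsection{The trace of the surgery}
\label{trace}
Let $K\subset\R^{2n}$ be a Lagrangian submanifold diffeomorphic to $K^n$.
We use the model of its neighbourhood from~\cite{N2}. Fix a reflection $\sigma$
of $\R^n$ and write $K=(\R^n\setminus\{0\})/(x\sim2\sigma x)$. The cotangent lift
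of $2\sigma$ is the linear map
$$
g(x,y)=(2\sigma x,\tfrac12\sigma y),
$$
which preserves $\sum dx_j\wedge dy_j$ and $|x||y|$. After a dilation of
$\R^{2n}$, Weinstein's neighbourhood theorem identifies an open neighbourhood of
$K$ symplectically with
$$
U=\{(x,y)\in\R^n\times\R^n\mid x\ne0,\ |x||y|<1\}/\langle g\rangle,
\qquad K=\{y=0\}.
$$
Now drop the condition $x\ne 0$ and form the mapping torus
$$
T=\{(x,y,t)\in\R^n\times\R^n\times\R\mid |x||y|<1\}
\big/\bigl((x,y,t)\sim(g(x,y),t+1)\bigr).
$$
In the coordinates $u=2^{-t}x$, $v=2^ty$, the identification reads
$(u,v,t)\sim(\sigma u,\sigma v,t+1)$. Hence
$$
h=|v|^2-|u|^2=4^t|y|^2-4^{-t}|x|^2
$$
is a Morse--Bott function on $T$ whose critical set is the circle $C=\{u=v=0\}$.

For fixed $(x,y)\ne(0,0)$, we have $\partial h/\partial t>0$. If $x\ne0$, then, as
$t$ varies, $h$ runs over $\R$ when $y\ne0$ and over $(-\infty,0)$ when $y=0$.
Therefore $[x,y,t]\mapsto([x,y],h)$ is a diffeomorphism
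\begin{equation}
\label{glue}
T\cap\{x\ne0\}\longrightarrow(U\times\R)\setminus(K\times[0,\infty)).
\end{equation}
Put $S^{2n}=\R^{2n}\cup\{\infty\}$ and use (\ref{glue}) to glue $T$ to
$$
P=(S^{2n}\times\R)\setminus(K\times[0,\infty)).
$$
Extend $h$ to $P$ as the projection to $\R$, which adds no critical points, and set
$$
W=\{-1\le h\le1\}\subset P\cup T,\qquad \Sigma_\pm=\{h=\pm1\}.
$$

To see that $W$ is a compact manifold, extend $\rho=|x||y|=|u||v|$ from $T$ to a
continuous function on $P\cup T$ by the constant~$1$. Two points either lie
together in one of the open sets $P$, $T$ or are separated by $\rho$, so $P\cup T$ is
Hausdorff. The set $W\cap\{\rho\le\frac12\}\subset T$ is compact because $u$ and $v$
are bounded on it, and $W\cap\{\rho\ge\frac12\}$ is a closed subset of
$S^{2n}\times[-1,1]$. So $W$ is a compact $(2n+1)$-dimensional cobordism from
$\Sigma_-=S^{2n}$ to~$\Sigma_+$.

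The pull-back of $\omega_0$ to $\R^{2n}\times\R$ and the form
$\sum dx_j\wedge dy_j$ on $T$ match under~(\ref{glue}). They define a closed
$2$-form $\Omega$ of constant rank $2n$ on
$$
W_0=W\setminus(\{\infty\}\times[-1,1]).
$$
Its kernel is tangent to the $\R$-factor in $P$ and to the curves
$(x,y)=\mathrm{const}$ in~$T$. Away from $C$, the kernel is thus transverse to the
levels of $h$. In particular, {\it $\Omega$ restricts to a symplectic form on
$\Sigma_+\setminus\{\infty\}$}.

The theorem will follow from three properties of this cobordism. Homology is
taken with integer coefficients.

\begin{lem}
\label{hom}
$\HH_j(W)=0$ for $0<j<n$, and $\HH_n(W)=\Z/2$. The inclusion $W_0\subset W$
induces isomorphisms on $\HH_j$ for $j\le n$.
\end{lem}

\begin{lem}
\label{chern}
The form $\Omega$ is exact. If $n$ is even, then $w_n(W)=0$.
\end{lem}

\begin{lem}
\label{lattice}
If $n$ is even and $\Sigma_+$ is a homology sphere, then $w_n(W)\ne0$.
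\end{lem}

The lemmas are proved in \S\ref{easy} and \S\ref{middle}. In \S\ref{end} we shall
see that $\Sigma_+$ has to be a sphere.

\subsection{Proofs of Lemmas~\ref{hom} and~\ref{chern}}
\label{easy}
By Morse--Bott theory~\cite{Bott}, $W$ deformation retracts onto the union of
$\Sigma_-=S^{2n}$ and the descending disc bundle $D=\{v=0,\ |u|\le1\}$ of~$C$.
This bundle is the mapping torus of $\sigma$ acting on the $n$-ball. It is therefore
obtained from $\partial D=D\cap\Sigma_-$ by attaching an $n$-cell and an $(n+1)$-cell
with incidence number $1-\det\sigma=2$. This gives the stated groups $\HH_j(W)$.
The arc $W\setminus W_0$ has codimension $2n$, so $\HH_j(W,W_0)=0$ for $j<2n$, and in
particular for $j\le n+1$. Lemma~\ref{hom} follows.

By the universal coefficient theorem, we now have
$$
\HH^2(W_0;\R)=0,\qquad \HH^1(W_0;\Z/2)=0,\qquad \HH^n(W_0;\Z)=0,
$$
and the restriction $\HH^n(W;\Z/2)\to\HH^n(W_0;\Z/2)$ is an isomorphism.
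The first equality shows that $\Omega$ is exact, and the second that the line bundle
$\Ker\Omega$ is trivial. The bundle $E=TW_0/\Ker\Omega$ is symplectic and so admits a
complex structure. For even $n$, the third equality gives $c_{n/2}(E)=0$, whence
$$
w_n(W)|_{W_0}=w_n(E)=c_{n/2}(E)\bmod 2=0.
$$
This proves Lemma~\ref{chern}.\qed

\subsection{Proof of Lemma~\ref{lattice}}
\label{middle}
Let us break the critical circle into two points. Take a smooth function $\chi$
equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$, and perturb $h$ inside $T$ to
$$
f=h+\eps\,\chi(|u|^2+|v|^2)\cos2\pi t.
$$
For small $\eps>0$, this is a Morse function on $W$ with exactly two critical points.
One has index $n$ and value $-\eps$, and the other has index $n+1$ and value~$\eps$.
The closed $2n$-manifold $N=\{f=0\}$ cuts $W$ into two halves
$W_\pm=\{\pm f\ge0\}$. Each half is obtained from a collar of $\Sigma_\pm$ by
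attaching one $n$-handle, and also from a collar of $N$ by attaching one
$(n+1)$-handle.

Since $\Sigma_\pm$ are homology spheres and $n+1<2n$, the first description gives
$$
\HH_j(W_\pm)\cong\HH_j(S^n)\quad\text{for } j\le n+1.
$$
The second then shows that $N$ is connected with $\HH_j(N)=0$ for $0<j<n$. In
particular, $N$ is orientable. It also yields two exact sequences
$$
0\longrightarrow\Z\xrightarrow{\,1\mapsto b_\pm\,}\HH_n(N)
\longrightarrow\HH_n(W_\pm)\cong\Z\longrightarrow0,
$$
where $b_\pm$ are the classes of the attaching spheres of the $(n+1)$-handles.
Hence $\HH_n(N)\cong\Z^2$, and
\begin{itemize}
\item[a)] both $b_+$ and $b_-$ are primitive, by the exact sequences;
\item[b)] $b_+\cdot b_+=b_-\cdot b_-=0$, because attaching spheres have trivial
normal bundles;
\item[c)] $\HH_n(N)/\langle b_+,b_-\rangle\cong\HH_n(W)=\Z/2$, by Lemma~\ref{hom}.
\end{itemize}

Complete $b_-$ to a basis $a,b_-$ of $\HH_n(N)$. The intersection form is
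unimodular and $b_-\cdot b_-=0$, so $a\cdot b_-=\pm1$. By~(c), we can choose the sign
of $a$ so that $b_+=2a+kb_-$, and $k$ is odd by~(a). As $n$ is even, the form is
symmetric, and
\begin{equation}
\label{square}
0=b_+\cdot b_+=4\,(a\cdot a\pm k).
\end{equation}
Thus $a\cdot a$ is odd, and so the Wu class $v_n(N)$ is non-zero. The groups
$\HH^j(N;\Z/2)$ vanish for $0<j<n$, so Wu's formula $w=\mathrm{Sq}\,v$
(see~\cite{MS}, \S11) reduces to $w_n(N)=v_n(N)$. Finally, $N$ has trivial normal
bundle in $W$, and therefore $w_n(W)|_N=w_n(N)\ne0$.\qed

\begin{rem}
For odd $n$, the form is skew-symmetric. The equality $b_+\cdot b_+=0$ then holds
automatically, and nothing like (\ref{square}) can be deduced from it.
\end{rem}

\begin{rem}
The lemma is an elementary instance of a classical phenomenon. In dimensions
$4k+1$, an unpaired summand $\Z/2$ in the middle homology is detected by
Stiefel--Whitney classes, as happens for the Wu manifold $SU(3)/SO(3)$. See
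Browder~\cite{Br}, Wall~\cite{Wa}, and Lusztig--Milnor--Peterson~\cite{LMP}.
Their results have not been used above.
\end{rem}

\subsection{Fillings of the sphere. Proof of the theorem}
\label{end}
The only input from the theory of pseudoholomorphic curves is the same as
in~\cite{N2}.

\begin{thm}[Eliashberg--Floer--McDuff~\cite{McD}, \cite{El}]
\label{efm}
Let $(Z,\omega)$ be a compact connected symplectic manifold of dimension $2n\ge4$.
Suppose that a neighbourhood of $\partial Z$ is symplectomorphic to a neighbourhood
of the boundary in a closed round ball in $(\R^{2n},\omega_0)$, and that $[\omega]$
vanishes on $\pi_2(Z)$. Then $Z$ is diffeomorphic to a ball.
\end{thm}

Suppose that $n$ is even and $K\subset\R^{2n}$ is a Lagrangian Klein bottle, and
construct $W$ as in \S\ref{trace}. The closed manifold $\Sigma_+$ is the union of
$S^{2n}\setminus K$, where $\Omega$ restricts to $\omega_0$ away from $\infty$, and
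the submanifold $\{u=0,\ |v|=1\}\subset T$. Both this submanifold and $K$ have
codimension $n\ge2$, so $\Sigma_+$ is connected.

Choose a closed round ball $B\subset\R^{2n}$ containing $K$ in its interior, and put
$$
Z=\Sigma_+\setminus(S^{2n}\setminus B).
$$
The form $\Omega|_Z$ is symplectic, equals $\omega_0$ near $\partial Z=\partial B$,
and is exact by Lemma~\ref{chern}. By Theorem~\ref{efm}, $Z$ is a ball. So
$\Sigma_+$ consists of two balls glued along their boundaries and is a homology
sphere. Now Lemma~\ref{lattice} gives $w_n(W)\ne0$, whereas Lemma~\ref{chern} gives
$w_n(W)=0$. This contradiction completes the proof.\qed

\begin{rem}[Origin of the construction]
The manifold $\Sigma_+\setminus\{\infty\}$ is obtained from $\R^{2n}$ by replacing
$U$ with $\{y\ne0,\ |x||y|<1\}/\langle g\rangle$. Identifying these two sets by
$(x,y)\mapsto(-y,x)$, one recovers the surgery of~\cite{N2}. The gluing
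(\ref{glue}) imitates the usual construction of the trace of a spherical surgery
(\cite{Mi}, \S3). Topologically, $W$ consists of a single twisted round handle, and
its splitting into two ordinary handles is standard (cf.\ Asimov~\cite{As}).
Round handle cobordisms for surgeries along tori in smooth four-manifolds were
studied by Baykur and Sunukjian~\cite{BS}.
\end{rem}

\end{document}
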